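\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Mellin transform for Schr\"odinger evolution]{Mellin transform and asymptotically free Schr\"odinger evolution for generic dispersion parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Denisov's theorem that, for some $\gamma<1$ and most values of the dispersion parameter, the Schr\"odinger evolution with a rough oscillating potential of size $T^{-\gamma}$ is asymptotically free at time $2\pi T$. The Mellin transform in that parameter replaces the wave packets, and the range improves from $\gamma>23/24$ to $\gamma>11/12$.
\end{abstract}

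\maketitle
\tableofcontents

\section{Introduction.}

The purpose of this note is to simplify the proof of a theorem of Denisov \cite{den} on perturbations of the free Schr\"odinger flow. The equation is
\begin{equation}\label{eq}
iu_t=-k\Delta u+V(x,t)u,\qquad u(x,0,k)=f(x),\qquad x\in\R,\quad \Delta:=\partial_x^2 .
\end{equation}
Here $k>0$ is a parameter, $V$ is bounded and real-valued, and $t\in[0,2\pi T]$ with $T\ge1$ large. Both $V$ and $f\in L^2(\R)$ may depend on $T$. By a solution we mean the unique $u\in C([0,2\pi T],L^2)$ such that
\begin{equation}\label{duh}
u(\cdot,t,k)=e^{ik\Delta t}f-i\int_0^te^{ik\Delta(t-\tau)}V(\cdot,\tau)u(\cdot,\tau,k)\,d\tau .
\end{equation}
It is obtained by iteration, depends continuously on $k$, and has constant $L^2$ norm. Thus $\|u-e^{ik\Delta t}f\|_2\le t\|V\|_\infty\|f\|_2$, and a potential of size $T^{-\gamma}$ with $\gamma>1$ has no effect as $T\to\infty$. For $\gamma<1$, resonances can occur at particular values of $k$, see \cite[Section 5]{den}.

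Growth of Sobolev norms for smooth $V$ was studied in \cite{bou}, and rough potentials with generic $k$ were considered in \cite{d1,d0}. The main theorem of \cite{den} says that, for an oscillating potential and low-frequency data, the evolution is asymptotically free for most $k$ as long as $\gamma>\gamma_0$, for some $\gamma_0<1$. The proof given there yields $\gamma_0=23/24$. It expands the incoming and outgoing waves in $k$-dependent wave packets, cuts $V$ into cubes, sparsifies them, counts resonant configurations of tubes, and iterates over short time intervals. We are not aware of an earlier proof that avoids wave packets.

Our argument needs none of these steps and uses no result from \cite{den}. On the Fourier side, the term linear in $V$ depends on $k$ only through the product $k(\xi^2-\zeta^2)$, where $\zeta$ and $\xi$ are the incoming and outgoing frequencies. The Mellin transform in $k$ turns this dilation into the factor $(\xi^2-\zeta^2)^{i\lambda}$, and van der Corput's lemma then gives a power gain. We obtain the following result.

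\begin{theorem}\label{main}
Fix $\gamma\in(\frac{11}{12},1]$, $\alpha>1$, $0<\rho_1<\rho_2$, an interval $I=[k_1,k_2]\subset(0,\infty)$, and $\delta>0$ such that
\begin{equation}\label{delta}
3\delta+4k_2\delta^2<\rho_1/2 .
\end{equation}
Let $V:\R^2\to\R$ satisfy
\begin{gather}
\|V\|_{L^\infty(\R^2)}\lesssim T^{-\gamma},\qquad \|V\|_{L^\infty(\{|x|>\pi T\})}\lesssim T^{-\alpha},\label{size}\\
\supp\widehat V\subset\{z\in\R^2:\rho_1<|z|<\rho_2\},\label{spec}
\end{gather}
and let $\|f\|_2=1$, $\supp\widehat f\subset(-\delta,\delta)$. Then, for every $t\in[0,2\pi T]$,
\begin{equation}\label{rate}
\Bigl(\int_I\|u(\cdot,t,k)-e^{ik\Delta t}f\|_2^2\,dk\Bigr)^{\frac12}\lesssim\varepsilon_T:=T^{\frac{11}6-2\gamma}+T^{1-\alpha}.
\end{equation}
In particular, there is a set $Nres\subset I$ such that, as $T\to\infty$,
\begin{equation}\label{nres}
|I\setminus Nres|\lesssim\varepsilon_T\to0,\qquad
\sup_{k\in Nres}\|u(\cdot,2\pi T,k)-e^{ik\Delta(2\pi T)}f\|_2\le\varepsilon_T^{1/2}\to0 .
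\end{equation}
\end{theorem}

\noindent{\bf Remark.} This contains the main theorem of \cite{den} (Theorem 1.3 there), with $\gamma_0=11/12$. That theorem assumes \eqref{spec}, $|V|\lesssim T^{-\gamma}$ on $\Upsilon_T=[-\pi T,\pi T]\times[cT,2\pi T]$, and $|V|\lesssim T^{-\alpha}$ on $\R^2\setminus\Upsilon_T$. These bounds imply \eqref{size} with $\min(\gamma,1)$ in place of $\gamma$. We need neither the extra smallness of $V$ for $t<cT$ nor the assumption $\|f\|_{L^2(|x|>2\pi T)}=o(1)$ made there.\smallskip

\noindent{\bf Remark.} As in \cite{den}, the set $Nres$ depends on $T$, $V$ and $f$, and the interval $I$ is bounded and separated from zero. Since $\delta$ does not depend on $k_1$, the two limits in \eqref{nres} also hold for $I=(0,k_2]$: let $k_1\to0$ slowly with $T$. We do not claim that $11/12$ is optimal.\smallskip

In Section 2, we state the main estimate and pass to the Fourier side. Section 3 bounds the oscillatory integral that arises. Both theorems are proved in Section 4. The appendix records two standard facts.\medskip

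{\bf Notation:}\smallskip

$\bullet$ On $\R^d$ we put $\widehat g(\xi)=(2\pi)^{-d/2}\int g(x)e^{-ix\cdot\xi}dx$. For the bounded function $V$, the transform is taken in $(x,t)$ in the sense of distributions. By \eqref{spec}, $V$ is smooth.

$\bullet$ We write $\mathbb S(\R^d)$ for the Schwartz space, $\chi_J$ for the indicator of $J$, and $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. The Sobolev norms on $\R$ are $\|v\|_{H^\sigma}=\|\langle\cdot\rangle^\sigma\widehat v\|_2$.

$\bullet$ The constants in $\lesssim$ may depend on $\alpha,\gamma,\rho_1,\rho_2,I,\delta$ and on the constants in \eqref{size}, and on nothing else.

\section{The main estimate and its form on the Fourier side.}

For a bounded continuous function $W(x,t)$, define the operators
\[
A_W(t):=e^{-ik\Delta t}\,W(\cdot,t)\,e^{ik\Delta t}
\]
on $L^2(\R)$. They are strongly continuous in $t$, have norm at most $\|W\|_\infty$, and are self-adjoint if $W$ is real. For $W\in\mathbb S(\R^2)$, put
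\[
Q_Wf:=\int_\R A_W(t)f\,dt .
\]
Up to a unitary factor and a cutoff in time, this is the \emph{one-collision operator} of \cite{den}. Both $A_W$ and $Q_W$ depend on $k$.

\begin{theorem}[Weighted bound for one collision]\label{one}
Let $\rho_1,\rho_2,I,\delta$ and $f$ be as in Theorem \ref{main}. If $W\in\mathbb S(\R^2)$ and $\supp\widehat W\subset\{\rho_1/2\le|z|\le2\rho_2\}$, then
\[
\int_I\|Q_Wf\|_2^2\,dk\lesssim\iint_{\R^2}\langle t\rangle^{-\frac13}|W(x,t)|^2\,dx\,dt .
\]
\end{theorem}

The weight $\langle t\rangle^{-1/3}$ is what allows $\gamma<1$. The proof, given in Section \ref{proofs}, starts from the next formula (compare \cite[Lemma 2.1]{den}). From now on,
\[
R:=2\rho_2+\delta,\qquad E:=\{\xi\in\R:2\delta\le|\xi|\le R\}.
\]

\begin{lemma}\label{fourier}
Under the assumptions of Theorem \ref{one}, for $k\in I$,
\begin{equation}\label{kernel}
\widehat{Q_Wf}(\xi)=\int_{-\delta}^{\delta}\widehat W\bigl(\xi-\zeta,-k(\xi^2-\zeta^2)\bigr)\widehat f(\zeta)\,d\zeta ,
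\end{equation}
and this function vanishes outside $E$.
\end{lemma}

\begin{proof}
Since $e^{ik\Delta t}$ multiplies $\widehat f(\zeta)$ by $e^{-ikt\zeta^2}$, we have
\[
\widehat{Q_Wf}(\xi)=\frac1{2\pi}\iiint W(x,t)\,e^{-ix(\xi-\zeta)+ikt(\xi^2-\zeta^2)}\widehat f(\zeta)\,d\zeta\,dx\,dt .
\]
The integral converges absolutely, and integrating in $(x,t)$ first gives \eqref{kernel}. If $|\xi|<2\delta$, the argument of $\widehat W$ has length at most $3\delta+4k_2\delta^2<\rho_1/2$. If $|\xi|>R$, its length exceeds $2\rho_2$. In both cases the integrand is zero.
\end{proof}

\section{An oscillatory integral.}

The next lemma is a trilinear oscillatory estimate of the kind studied in \cite{cltt}, written in dual form. The decay rate and the differencing argument are due to Li \cite{li}; see also the exposition in \cite[Section 2]{xiao}. For our phase, differencing produces a convolution. Hence Plancherel's theorem and van der Corput's lemma can replace the theorem of H\"ormander used in those papers.

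\begin{lemma}\label{osc}
Let $F,g\in L^2(\R)$ and $\supp g\subset[-\delta,\delta]$. For every $\lambda\in\R$,
\[
\int_E\Bigl|\int_{-\delta}^{\delta}F(\xi-\zeta)(\xi^2-\zeta^2)^{i\lambda}g(\zeta)\,d\zeta\Bigr|^2d\xi\lesssim\langle\lambda\rangle^{-\frac13}\|F\|_2^2\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Assume $\|F\|_2=\|g\|_2=1$. By the reflection $(\xi,\zeta)\mapsto(-\xi,-\zeta)$, it suffices to treat $\xi\in[2\delta,R]$. Then $\xi\pm\zeta\in J:=[\delta,R+\delta]$. Absorb the unimodular factor $|\xi-\zeta|^{i\lambda}$ into $F(\xi-\zeta)$ and put $m(q):=q^{i\lambda}\chi_J(q)$. It is enough to bound
\[
S:=\int_\R\Bigl|\int F(\xi-\zeta)\,m(\xi+\zeta)\,g(\zeta)\,d\zeta\Bigr|^2d\xi .
\]
For a function $v$, write $v_h(q):=v(q)\overline{v(q+h)}$. Expand the square using the variables $\zeta$ and $\zeta+h$, and substitute $p=\xi-\zeta$. This gives
\[
S=\int_{-2\delta}^{2\delta}S_h\,dh,\qquad S_h:=\iint F_{-h}(p)\,m_h(p+2\zeta)\,g_h(\zeta)\,dp\,d\zeta .
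\]
By the Cauchy--Schwarz inequality, these integrals converge absolutely and
\begin{equation}\label{small}
|S_h|\le\|F_{-h}\|_1\|g_h\|_1\le1 .
\end{equation}
This proves the lemma for $|\lambda|\le1$.

Now let $|\lambda|>1$ and $h\ne0$. We have
\[
\sqrt{2\pi}\,\widehat{m_h}(x)=\int_{J\cap(J-h)}e^{i\varphi(q)}dq,\qquad\varphi(q)=\lambda\log q-\lambda\log(q+h)-xq .
\]
On the interval of integration, the mean value theorem gives
\[
|\varphi''(q)|=|\lambda|\,\bigl|(q+h)^{-2}-q^{-2}\bigr|\ge2(R+\delta)^{-3}|\lambda h| .
\]
By van der Corput's lemma (Appendix, (a)), $\|\widehat{m_h}\|_\infty\lesssim|\lambda h|^{-1/2}$. The $p$-integral in $S_h$ is the convolution of $m_h$ with $F_{-h}(-\,\cdot)$, evaluated at $2\zeta$. So the Cauchy--Schwarz inequality in $\zeta$ and Plancherel's theorem yield
\begin{equation}\label{large}
|S_h|\lesssim|\lambda h|^{-\frac12}\|F_{-h}\|_2\|g_h\|_2\qquad\text{for a.e. }h.
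\end{equation}
By Fubini's theorem, $\int\|F_{-h}\|_2^2\,dh=\int\|g_h\|_2^2\,dh=1$, and therefore $\int\|F_{-h}\|_2\|g_h\|_2\,dh\le1$. Use \eqref{small} for $|h|\le a$ and \eqref{large} for $|h|>a$ to get $S\lesssim a+(|\lambda|a)^{-1/2}$. The choice $a=|\lambda|^{-1/3}$ completes the proof.
\end{proof}

\section{The Mellin transform and proofs of the theorems.}\label{proofs}

\begin{proof}[Proof of Theorem \ref{one}]
For $k\in I$, $\xi\in E$ and $|\zeta|\le\delta$, the number $k(\xi^2-\zeta^2)$ lies in $[3k_1\delta^2,k_2R^2]$. Fix a real $\beta\in C_c^\infty(\R)$ such that $\beta(s)=1$ whenever $e^s$ lies in this interval. Define
\begin{gather*}
G(p,s):=\beta(s)\,\widehat W(p,-e^s)\in C_c^\infty(\R^2),\\
\Phi(\xi,s):=\int_{-\delta}^{\delta}G\bigl(\xi-\zeta,\,s+\log(\xi^2-\zeta^2)\bigr)\widehat f(\zeta)\,d\zeta,\qquad\xi\in E,\ s\in\R .
\end{gather*}
By Lemma \ref{fourier}, for $k\in I$ the function $\widehat{Q_Wf}$ equals $\Phi(\cdot,\log k)$ on $E$ and vanishes elsewhere.

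Let a tilde denote the Fourier transform in $s=\log k$, that is, the Mellin transform in $k$. It turns the shift in $s$ into a factor:
\[
\widetilde\Phi(\xi,\lambda)=\int_{-\delta}^{\delta}\widetilde G(\xi-\zeta,\lambda)\,(\xi^2-\zeta^2)^{i\lambda}\,\widehat f(\zeta)\,d\zeta .
\]
Apply Plancherel's theorem in $s$, and then Lemma \ref{osc} for each $\lambda$:
\begin{align*}
\int_I\|Q_Wf\|_2^2\,dk&\le k_2\int_\R\int_E|\Phi(\xi,s)|^2\,d\xi\,ds=k_2\int_\R\int_E|\widetilde\Phi(\xi,\lambda)|^2\,d\xi\,d\lambda\\
&\lesssim\iint\langle\lambda\rangle^{-\frac13}|\widetilde G(p,\lambda)|^2\,dp\,d\lambda=\int\|G(p,\cdot)\|_{H^{-1/6}}^2\,dp .
\end{align*}
The function $G(p,\cdot)$ comes from $\widehat W(p,\cdot)$ by a fixed change of variable and a fixed cutoff, and this operation is bounded on $H^{-1/6}$ (Appendix, (b)). Hence
\[
\int_I\|Q_Wf\|_2^2\,dk\lesssim\int\|\widehat W(p,\cdot)\|_{H^{-1/6}}^2\,dp=\iint\langle t\rangle^{-\frac13}|W(x,t)|^2\,dx\,dt ,
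\]
where the last step uses Fourier inversion in $t$ and Plancherel's theorem in $x$.
\end{proof}

To pass to the full evolution, we subtract the first-order term from the solution and apply the energy inequality. This is the usual corrector argument of averaging theory.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: cutoffs.} Fix $\phi\in\mathbb S(\R)$ with $\int\phi=1$ and $\supp\widehat\phi\subset[-\rho_1/4,\rho_1/4]$. For $\tau\in[0,2\pi T]$, put
\[
\theta(x):=(\chi_{[-2\pi T,2\pi T]}*\phi)(x),\qquad\psi_\tau(t):=(\chi_{[0,\tau]}*\phi)(t).
\]
By Young's inequality, both functions are $O(1)$ in $L^\infty$ and $O(T^{1/2})$ in $L^2$. Moreover,
\begin{equation}\label{cut}
\|\psi_\tau-\chi_{[0,\tau]}\|_1\le2\int|s\phi(s)|\,ds\lesssim1,\qquad\|(1-\theta)V\|_\infty\lesssim T^{-\alpha}.
\end{equation}
For the second bound, use \eqref{size} when $|x|>\pi T$, and use $|1-\theta(x)|\le\int_{|s|\ge\pi T}|\phi|\lesssim T^{-\alpha}$ when $|x|\le\pi T$.\smallskip

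\emph{Step 2: the first-order term.} Let
\[
b(\tau):=\int_0^\tau A_{\theta V}(t)f\,dt,\qquad W_\tau(x,t):=\theta(x)\psi_\tau(t)V(x,t).
\]
The transform $\widehat{W_\tau}$ is the convolution of $\widehat V$ with a smooth function supported in $[-\rho_1/4,\rho_1/4]^2$. It is therefore smooth and supported in $\{\rho_1/2\le|z|\le2\rho_2\}$. In particular $W_\tau\in\mathbb S(\R^2)$, and Theorem \ref{one} gives
\[
\int_I\|Q_{W_\tau}f\|_2^2\,dk\lesssim T^{-2\gamma}\|\theta\|_2^2\Bigl(\int_{-T}^T\langle t\rangle^{-\frac13}dt+T^{-\frac13}\|\psi_\tau\|_2^2\Bigr)\lesssim T^{\frac53-2\gamma}.
\]
The difference $Q_{W_\tau}f-b(\tau)=\int(\psi_\tau-\chi_{[0,\tau]})A_{\theta V}f\,dt$ has norm $O(T^{-\gamma})$ by \eqref{cut}. Thus
\begin{equation}\label{born}
\Bigl(\int_I\|b(\tau)\|_2^2\,dk\Bigr)^{\frac12}\lesssim T^{\frac56-\gamma}\qquad\text{uniformly in }\tau\in[0,2\pi T].
\end{equation}

\emph{Step 3: the remainder.} By \eqref{duh}, the $L^2$-valued function $y(t):=e^{-ik\Delta t}u(\cdot,t,k)$ is $C^1$ and satisfies $y'=-iA_Vy$, $y(0)=f$. Put $r:=y-f+ib$. Then $r(0)=0$ and
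\[
r'=-iA_V(r+f-ib)+iA_{\theta V}f=-iA_Vr-A_Vb-iA_{(1-\theta)V}f .
\]
Since $A_V$ is self-adjoint, the term $-iA_Vr$ does not contribute to the derivative of $\|r\|_2^2$. By \eqref{size} and \eqref{cut},
\[
\frac{d}{dt}\|r\|_2^2\lesssim\|r\|_2\bigl(T^{-\gamma}\|b\|_2+T^{-\alpha}\bigr).
\]
Integrate up to a point of $[0,2\pi T]$ where $\|r\|_2$ is maximal, and divide by that maximum if it is nonzero. This gives
\[
\max_{[0,2\pi T]}\|r\|_2\lesssim T^{-\gamma}\int_0^{2\pi T}\|b(\tau)\|_2\,d\tau+T^{1-\alpha}.
\]
Also $\|u(\cdot,t,k)-e^{ik\Delta t}f\|_2=\|y(t)-f\|_2\le\|b(t)\|_2+\|r(t)\|_2$. Take the $L^2(I)$ norm in $k$. By Minkowski's inequality and \eqref{born}, the left-hand side of \eqref{rate} is
\[
\lesssim T^{\frac56-\gamma}+T^{1-\gamma}\,T^{\frac56-\gamma}+T^{1-\alpha}\lesssim\varepsilon_T ,
\]
because $\gamma\le1$. This proves \eqref{rate}.

Finally, let $Nres$ be the set of $k\in I$ for which $\|u(\cdot,2\pi T,k)-e^{ik\Delta(2\pi T)}f\|_2\le\varepsilon_T^{1/2}$. Chebyshev's inequality gives $|I\setminus Nres|\lesssim\varepsilon_T$. Since $\gamma>11/12$ and $\alpha>1$, we have $\varepsilon_T\to0$, and \eqref{nres} follows.
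\end{proof}

\section{Appendix.}

{\it (a) Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{stein}. If $\varphi$ is real-valued and smooth on a compact interval $J$ and $|\varphi''|\ge\mu>0$ there, then $|\int_Je^{i\varphi(q)}dq|\le C\mu^{-1/2}$ with an absolute constant $C$.\smallskip

{\it (b) Change of variable in a Sobolev space.} For a real $\beta\in C_c^\infty(\R)$, the operator $(Kv)(s):=\beta(s)v(-e^s)$ satisfies
\[
\|Kv\|_{H^{-1/6}}\le C_\beta\|v\|_{H^{-1/6}},\qquad v\in L^2(\R).
\]
Indeed, its adjoint is $(K^*w)(\omega)=|\omega|^{-1}(\beta w)(\log|\omega|)$ for $\omega<0$, and $(K^*w)(\omega)=0$ for $\omega\ge0$. The function $K^*w$ is supported in a fixed compact subset of $(-\infty,0)$, so substitution and the chain rule show that $K^*$ is bounded on $L^2$ and on $H^1$. A linear operator bounded on these two spaces is bounded on $H^\sigma$ for $0<\sigma<1$ (the Stein--Weiss interpolation theorem \cite[Theorem 5.4.1]{bl}, applied on the Fourier side). Take $\sigma=1/6$ and use the duality between $H^{1/6}$ and $H^{-1/6}$.

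\end{document}
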